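\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{mainth}{Theorem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Int}{int}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Metmu}{\mathcal{N}_\mu}
\newcommand{\Yod}{\mathcal{Y}_{g_0}}

\begin{document}

\title{Density thresholds for scalar curvature along Ebin geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g_0)$ be a closed Riemannian manifold of dimension $n\ge 3$. We prove that scalar curvature tends to $-\infty$, uniformly and exponentially fast, along the volume-preserving Ebin geodesics in a set of directions which is open in $C^2$ and dense in $C^r$ for every $r<1$. In dimension three, density fails for $r=1$. More generally, $d$-parameter families of directions with this behaviour are $C^r$-dense exactly when $d<\frac12(n+1)(n-2)$ if $r<1$, and exactly when $d<\frac12 n(n-3)$ if $1\le r\le\infty$.
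\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Negative scalar curvature is a flexible condition in dimensions $n\ge3$. It is unobstructed \cite{Aub}, and it satisfies an $h$-principle \cite{Lo}; see \cite{ART} for an approach by convex integration. B\"ohm, Buttsworth and Clarke \cite{BBC} discovered that, for $n\ge5$, it is also what one sees at infinity along a generic geodesic ray of metrics with fixed volume density. In this paper we determine for which dimensions, which topologies and how many parameters such a statement holds.

Let $(M,g_0)$ be a closed Riemannian manifold with volume density $\mu$, and let $\Metmu$ be the space of smooth metrics with this density, equipped with the $L^2$-metric of Ebin \cite{Eb}. A \emph{direction} $h\in T_{g_0}\Metmu$ has the form $h=g_0(H\cdot,\cdot)$ for a smooth section $H$ of the bundle $\Sym_0(TM)$ of traceless self-adjoint endomorphisms. Its geodesic is $\gamma_h(t)=g_0(e^{tH}\cdot,\cdot)$. All directions in this paper are smooth, and for non-integer $r$ we write $C^r$ for the H\"older topology.

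According to \cite[Theorem 1]{BBC}, if $n\geq5$ then $R(\gamma_h(t))\to-\infty$ uniformly, and exponentially fast, for a $C^\infty$-open and dense set of directions. The case $n=4$ is left open there. For $n=3$, the directions with $R(\gamma_h(t))\to-\infty$ uniformly are shown not to be $C^\infty$-dense, and to have non-empty interior if $M$ is orientable \cite[Lemmas 4.1 and 4.2]{BBC}. Our first result covers every dimension that the Gauss--Bonnet theorem allows, with the optimal topology.

\begin{mainth}\label{thmA}
Let $(M,g_0)$ be a closed Riemannian manifold of dimension $n\ge3$. There is a set $\Yod\subset T_{g_0}\Metmu$, open in $C^2$ and dense in $C^r$ for every $r<1$, such that for all $h\in\Yod$
\[
\lim_{t\to\infty}R(\gamma_h(t))=-\infty
\]
uniformly on $M$ and exponentially fast. If $n\ge4$, then $\Yod$ is dense in $C^\infty$. If $n=3$, there is a non-empty $C^1$-open set of directions for which $\max_M R(\gamma_h(t))\to+\infty$.
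\end{mainth}

In particular, $\Yod$ is always dense with respect to the Ebin metric itself. We compute the exact exponential rate for each $h\in\Yod$ in Proposition \ref{prop:rate}. We also show that $\Yod$ contains, up to a meagre set, every direction along which scalar curvature is eventually non-positive (Proposition \ref{prop:maximal}).

The behaviour in dimension three is the first instance of a threshold which is present in all dimensions. Let $P$ be a closed manifold. A \emph{family} $(h_s)_{s\in P}$ of directions is a smooth section of $\Sym_0(TM)$ over $M\times P$. We call it \emph{negative} if there are $c,T>0$ with
\[
R(\gamma_{h_s}(t))\le-e^{ct}\quad\text{on $M$, for all $s\in P$ and $t\ge T$.}
\]

\begin{mainth}\label{thmB}
Let $(M,g_0)$ be a closed Riemannian manifold of dimension $n\ge3$, and let $P$ be a closed manifold of dimension $d\ge0$. Negative families are $C^r$-dense among all families parametrised by $P$ if and only if
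\[
d<\begin{cases}\frac12(n+1)(n-2)&\text{for }0\le r<1,\\[2pt]
\frac12n(n-3)&\text{for }1\le r\le\infty.\end{cases}
\]
\end{mainth}

Thus the exceptional directions in the theorem of B\"ohm, Buttsworth and Clarke have codimension exactly $\frac12n(n-3)$, in the sense that this is the least number of parameters for which they cannot be avoided. The threshold for $r<1$ is the number of parameters at which zeros of $H$ become unavoidable. Our third result says that below $C^1$ there is no other obstruction.

\begin{mainth}\label{thmC}
Let $(M,g_0)$ be a closed Riemannian manifold of dimension $n\ge3$, and let $P$ be a closed manifold of any dimension. For every $r<1$, each family which vanishes nowhere on $M\times P$ is a $C^r$-limit of negative families.
\end{mainth}

At a zero of $H$ the scalar curvature grows at most quadratically in $t$. This still leaves room for slower divergence, and we do not settle the following.

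\begin{question}
Is every family, with or without zeros, a $C^0$-limit of families along which scalar curvature tends to $-\infty$ uniformly, at some rate?
\end{question}

Let us describe the proofs. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $H$, with eigenvectors $e_1,\dots,e_n$. As in \cite{BBC}, and in the homogeneous setting of \cite{BWZ} before it, the largest negative terms in the scalar curvature come from the structure functions $g_0([e_i,e_j],e_k)$. We also take from \cite{BBC} the stratification by eigenvalue multiplicities, the idea of perturbing by rotating the eigenframe, and the observation that $e_1\lambda_j$ and $e_1e_1\lambda_1$ govern the next terms when there is a smooth eigenframe. In place of their block-diagonal estimates we use an exact formula which needs an eigenbasis at a single point only. It shows that divergence can fail only on a set of $1$-jets of codimension $\binom n2$ (Section \ref{sec:deg}). It also reveals an obstruction at the eigenvalue multiplicity $(2,n-2)$ which survives $C^1$-small perturbations (Section \ref{sec:obs}).

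For $r<1$ we do not try to avoid these jets. We arrange that they lie in the zero set of a function which vanishes to finite order along $e_1$ and does not change when $H$ is rescaled. We then multiply $H$ by a function which is $C^1$-close to $1$ and very convex in the direction $e_1$ on this zero set (Section \ref{sec:pert}). This step is in the spirit of Gromov's local flexibility, see \cite{BH}. The points where $\lambda_1$ is not simple are treated in Sections \ref{sec:diag} and \ref{sec:three}.

\section{Pointwise asymptotics of scalar curvature}\label{sec:asy}

\subsection{Jets and eigenbases}
Throughout, $n\ge3$, and $\nabla$ and $\Ric$ belong to $g_0$. We put $X=M\times P$; a single direction is the case in which $P$ is a point. Vector fields, frames, Hessians and jets over $X$ refer to the factor $M$ only, whereas $C^r$-norms involve all variables.

The scalar curvature of $\gamma_h(t)$ at $p$ is a function $R_t(\zeta)$ of $t$ and of the $2$-jet $\zeta=(H,\nabla H,\nabla^2H)(p)$. An \emph{eigenbasis} is a $g_0$-orthonormal basis of $T_pM$ with $He_i=\lambda_ie_i$ and $\lambda_1\le\dots\le\lambda_n$. Note that $\lambda_1<0$ unless $H=0$. We set
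\[
u_i=e^{-t\lambda_i},\qquad B_{ijk}=(\nabla_{e_i}h)(e_j,e_k),\qquad \phi(a)=\int_0^te^{-\tau a}\,d\tau ,
\]
so that $\phi(a)\le\min\{t,1/a\}$ for $a\ge0$. Let $\ell_{ij}=-f[\lambda_i,\lambda_j]$ and $f_{ijk}=f[\lambda_i,\lambda_j,\lambda_k]$, where the brackets denote divided differences of $f(\lambda)=e^{-t\lambda}$. These are symmetric in their indices, and for $i\le j\le k$
\begin{equation}\label{eq:dd}
\ell_{ij}=u_i\phi(\lambda_j-\lambda_i),\qquad 0<f_{ijk}\le\tfrac12t^2u_i,\qquad(\lambda_k-\lambda_i)f_{ijk}=\ell_{ij}-\ell_{jk}.
\end{equation}
If $\lambda_i,\lambda_j<\lambda_k$, we define
\[
c_{ijk}=\frac{B_{jik}}{\lambda_k-\lambda_i}-\frac{B_{ijk}}{\lambda_k-\lambda_j}=-c_{jik}.
\]
Suppose that the eigenbasis extends to a smooth orthonormal frame in which $h(e_i,e_k)$ and $h(e_j,e_k)$ vanish identically. Differentiating gives $B_{ijk}=(\lambda_j-\lambda_k)g_0(\nabla_{e_i}e_j,e_k)$ at $p$, and similarly for $B_{jik}$. In this case, therefore,
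\begin{equation}\label{eq:bracket}
c_{ijk}=g_0([e_i,e_j],e_k).
\end{equation}

\subsection{The curvature formula}

\begin{prop}\label{prop:formula}
In any eigenbasis we have $R_t=-\frac12\sum_{i<j<k}T_{ijk}^2+W_t$, where
\begin{equation}\label{eq:T}
T_{ijk}=\sqrt{\tfrac{u_iu_j}{u_k}}\Big(\phi(\lambda_k-\lambda_j)B_{ijk}-\phi(\lambda_k-\lambda_i)B_{jik}-\tfrac{u_k}{u_j}\phi(\lambda_j-\lambda_i)B_{kij}\Big)
\end{equation}
and
\begin{align*}
W_t={}&\sum_iu_i\Ric_{ii}+\sum_{i,j}\ell_{ij}(\nabla_i\nabla_jH)_{ij}+2\sum_{i<j<k}\frac{\ell_{ij}\ell_{ik}}{u_i}B_{jik}B_{kij}\\
&+\frac{t^2}4\sum_iu_i\Big(2B_{iii}^2-\sum_jB_{ijj}^2\Big)+t\sum_{i\ne j}\ell_{ij}B_{ijj}B_{jij}\\
&-\sum_{i,j,k}f_{ijk}\big(B_{iik}B_{jjk}+B_{jik}B_{ijk}\big).
\end{align*}
\end{prop}

\begin{proof}
Let $g=\gamma_h(t)$, let $U=e^{-tH}$ be its inverse, and let $\Gamma=\nabla^g-\nabla$. The volume densities agree, so $\Gamma^k_{kj}=0$, with the summation convention. Hence $\Ric^g_{ij}=\Ric_{ij}+\nabla_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk}$. Contracting with $U$ and using $\nabla_kU^{ij}=-\Gamma^i_{kl}U^{lj}-\Gamma^j_{kl}U^{il}$, we get
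\begin{equation}\label{eq:unimod}
R(g)=U^{ij}\Ric_{ij}-\nabla_i\nabla_jU^{ij}+U^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\end{equation}
Termwise differentiation of the exponential series gives the Daleckii--Krein formulas (see \cite[Section V.3]{Bh}): $(\nabla_aU)_{ij}=-\ell_{ij}B_{aij}$ and
\[
(\nabla_a\nabla_bU)_{ij}=-\ell_{ij}(\nabla_a\nabla_bH)_{ij}+\sum_kf_{ijk}(B_{aik}B_{bjk}+B_{bik}B_{ajk}).
\]
Thus the first two terms of \eqref{eq:unimod} give the first, second and last sums in $W_t$.

In the $g$-orthonormal basis $\sqrt{u_i}\,e_i$, the tensor $\nabla g$ has components
\[
D_{ijk}=\sqrt{\tfrac{u_i}{u_ju_k}}\,\ell_{jk}B_{ijk},
\]
and $2\Gamma^k_{ij}=D_{ijk}+D_{jik}-D_{kij}$. So the last term of \eqref{eq:unimod} equals
\[
\sum_{i,j,k}\big(-\tfrac14D_{ijk}^2+\tfrac12D_{ijk}D_{jik}\big).
\]
We group the summands according to the unordered triple of indices. The triple $\{i,i,i\}$ contributes $\frac14D_{iii}^2$. The triple $\{i,j,j\}$ with $i\ne j$ contributes $-\frac14D_{ijj}^2+D_{ijj}D_{jij}$. A triple $i<j<k$ contributes
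\[
-\tfrac12(D_{ijk}-D_{jik}-D_{kij})^2+2D_{jik}D_{kij}.
\]
Since $D_{ijk}-D_{jik}-D_{kij}=T_{ijk}$ by \eqref{eq:dd}, these are the remaining terms.
\end{proof}

Where $\lambda_1$ is simple, $\lambda_1$ and $\pm e_1$ are smooth, and $\beta:=e_1e_1\lambda_1$ is a continuous function of the $2$-jet. For the case in which $\lambda_1$ and $\lambda_2$ may collide, we define for $y\ge0$
\[
F=\int_0^1(1-\tau)e^{-\tau y}d\tau,\qquad G=\int_0^1\tau e^{-\tau y}d\tau ,
\]
and the quadratic form
\begin{align*}
Q_y(B)={}&-\tfrac12B_{111}^2-\tfrac14\sum_jB_{1jj}^2-e^{-y}\Big(\tfrac12B_{222}^2+\tfrac14\sum_jB_{2jj}^2\Big)\\
&-B_{212}\big(2GB_{212}+2FB_{111}-(F-G)B_{122}\big)\\
&-B_{112}\big(2FB_{112}+2GB_{222}+(F-G)B_{211}\big).
\end{align*}
We have $0\le F-G\le\frac14$, and $yF\to1$, $yG\to0$ as $y\to\infty$.

\begin{lem}\label{lem:W}
The following estimates hold for $t\ge1$ and all eigenbases, uniformly on compact subsets of the indicated sets of jets.
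\begin{enumerate}
\item For all jets, $W_t=O(t^2u_1)$.
\item If $\lambda_1<\lambda_2$, then $W_t\le u_1\big(-\frac18t^2\sum_jB_{1jj}^2+t\beta+O(1)\big)$.
\item If $\lambda_2<\lambda_3$, then $W_t=u_1\big(t^2Q_y(B)+O(t)\big)$ with $y=t(\lambda_2-\lambda_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from \eqref{eq:dd}.

In (2) we have $t^2u_2=O(u_1)$, and for $j,k>1$
\[
\ell_{1j}=\frac{u_1}{\lambda_j-\lambda_1}+O(u_2),\qquad f_{11j}=\frac{tu_1}{\lambda_j-\lambda_1}+O(u_1),\qquad f_{1jk}=O(u_1).
\]
Together with $\ell_{11}=tu_1$ and $f_{111}=\frac12t^2u_1$, this yields
\begin{align*}
\frac{W_t}{u_1}={}&-t^2\Big(\tfrac12B_{111}^2+\tfrac14\sum_jB_{1jj}^2\Big)+O\Big(1+t\sum_j|B_{1jj}|\Big)\\
&+t\Big((\nabla_1\nabla_1H)_{11}-\sum_{j>1}\frac{2B_{11j}^2+B_{j11}B_{11j}}{\lambda_j-\lambda_1}\Big).
\end{align*}
The last bracket is $\beta$, as one sees by differentiating $e_1\lambda_1=B_{111}$ and using $\nabla_{e_1}e_1=-\sum_{j>1}(\lambda_j-\lambda_1)^{-1}B_{11j}e_j$. Young's inequality now gives (2).

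In (3), the first three sums in $W_t$ are $O(tu_1)$. So is every coefficient $t^2u_i$, $t\ell_{ij}$ or $f_{ijk}$ that has an index larger than $2$. The other coefficients are $t^2u_1=2f_{111}$, $t^2u_1e^{-y}=2f_{222}$ and
\[
f_{112}=t^2u_1F,\qquad f_{122}=t^2u_1G,\qquad t\ell_{12}=t^2u_1(F+G).
\]
The corresponding terms add up to $t^2u_1Q_y(B)$.
\end{proof}

\subsection{Stable jets}

\begin{defin}\label{def:stable}
A $2$-jet with $H\ne0$ is \emph{stable} if there are $c,T>0$ such that
\begin{equation}\label{eq:good}
R_t\le-c\,t\,u_1\quad\text{for all }t\ge T
\end{equation}
holds on a neighbourhood of this jet. A family is \emph{stable at} $x\in X$ if its jet at $x$ is stable. We let $\Yod$ be the set of directions which are stable at every point of $M$.
\end{defin}

Stable jets form an open set, so $\Yod$ is $C^2$-open. By compactness, a nowhere vanishing family is negative as soon as every point of $X$ has a neighbourhood in $X$ on which \eqref{eq:good} holds. In particular, a family which is stable everywhere is negative.

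\begin{defin}\label{def:deg}
A jet is \emph{degenerate} if both of the following hold:
\begin{itemize}
\item[(D1)] $c_{ijk}=0$ whenever $\lambda_i=\lambda_1$ and $\lambda_j<\lambda_k$;
\item[(D2)] if $\lambda_1$ is simple, then $B_{1jk}=0$ whenever $\lambda_j=\lambda_k$, including $j=k$.
\end{itemize}
\end{defin}

These conditions involve only the $1$-jet. They say that certain trilinear forms on the eigenspaces vanish, so they do not depend on the eigenbasis. Jets with $H=0$ are degenerate.

\begin{prop}\label{prop:stable}
A $2$-jet is stable in each of the following cases.
\begin{itemize}
\item[(a)] It is not degenerate.
\item[(b)] The eigenvalue $\lambda_1$ is simple and $\beta<0$.
\item[(c)] We have $n=3$ and $\lambda_1=\lambda_2<\lambda_3$, and the restriction of $B$ to the lowest eigenspace is non-zero, totally symmetric and trace-free.
\end{itemize}
\end{prop}

\begin{proof}
Case (b) follows from Lemma \ref{lem:W}(2). In the other cases, suppose that the jet $\zeta$ is not stable. Then there are $\zeta_\nu\to\zeta$ and $t_\nu\to\infty$ along which $\liminf R_t/(tu_1)\ge0$. After passing to a subsequence, eigenbases of the $\zeta_\nu$ converge to an eigenbasis of $\zeta$. We suppress $\nu$ and show that $R_t/(tu_1)\to-\infty$ along a further subsequence.

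(a) Suppose that (D1) fails. By antisymmetry there are $i<j<k$ such that $\lambda_i=\lambda_1$, $\lambda_j<\lambda_k$ and $c_{ijk}\ne0$ at $\zeta$. Then \eqref{eq:T} gives
\begin{equation}\label{eq:Tlimit}
T_{ijk}^2=\tfrac{u_iu_j}{u_k}\big(c_{ijk}(\zeta)^2+o(1)\big).
\end{equation}
The quotient $u_iu_j/(u_ku_1)$ grows exponentially along the sequence, so this term dominates $W_t=O(t^2u_1)$.

Suppose that (D2) fails. If some $B_{1jj}$ is non-zero at $\zeta$, we are done by Lemma \ref{lem:W}(2). Otherwise there are $1<j<k$ with $\lambda_j=\lambda_k$ and $B_{1jk}\ne0$ at $\zeta$. Along the sequence, $a=\lambda_k-\lambda_j\to0$. Hence $\phi(a)\to\infty$, while the other two terms in the bracket in \eqref{eq:T} stay bounded. Since $e^{ta/2}\phi(a)\ge t$, we obtain $T_{1jk}^2\ge t^2u_1(B_{1jk}(\zeta)^2-o(1))$. This suffices, because $W_t\le O(tu_1)$ by Lemma \ref{lem:W}(2).

(c) By Lemma \ref{lem:W}(3) it is enough to show that $tQ_y(B)\to-\infty$. In the limiting eigenbasis,
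\[
B_{111}=-B_{122}=-B_{212}=a,\qquad B_{222}=-B_{211}=-B_{112}=b,\qquad B_{133}=B_{233}=0
\]
for some $(a,b)\neq(0,0)$. For this tensor,
\[
Q_y=-\big(1-3(F-G)\big)a^2-\big(e^{-y}+3(F-G)\big)b^2<0 .
\]
This settles the case in which $y$ converges along a subsequence. If $y\to\infty$ and $a\ne0$, then $Q_y(B)\to-a^2$. If $y\to\infty$ and $a=0$, we discard the non-positive first line in the definition of $Q_y$ and find $\limsup yQ_y(B)\le-3b^2$. Since $t/y=(\lambda_2-\lambda_1)^{-1}\to\infty$, the claim follows again.
\end{proof}

For a symmetric bilinear form $\Theta$ on $T_pM$, we write $\zeta+\Theta$ for the $2$-jet $(H,\nabla H,\nabla^2H+\Theta\otimes H)$. By Proposition \ref{prop:formula},
\begin{equation}\label{eq:theta}
R_t(\zeta+\Theta)=R_t(\zeta)+\sum_it\lambda_iu_i\,\Theta(e_i,e_i),\qquad\text{and}\qquad t\lambda_iu_i\le1 .
\end{equation}

\begin{lem}\label{lem:mono}
If $\zeta$ is stable and $\Theta\ge0$, then $\zeta+\Theta$ is stable.
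\end{lem}

\begin{proof}
Extend $\Theta$ to a continuous field of non-negative forms. Then $\zeta'\mapsto\zeta'+\Theta$ is a homeomorphism of the jet bundle. It preserves $u_1\ge1$, and by \eqref{eq:theta} it increases $R_t$ by at most $\tr\Theta$.
\end{proof}

\subsection{The rate of divergence and the size of $\Yod$}
The next two results are not needed for the main theorems. For $p\in M$, let $\kappa(p)$ be the largest of $-\lambda_1$ and the numbers $\lambda_k-\lambda_i-\lambda_j$ for which $\lambda_i,\lambda_j<\lambda_k$ and $c_{ijk}\ne0$. This does not depend on the eigenbasis.

\begin{prop}\label{prop:rate}
For every $h\in\Yod$,
\[
\lim_{t\to\infty}\tfrac1t\log\min_M\big(-R(\gamma_h(t))\big)=\min_M\kappa>0 .
\]
\end{prop}

\begin{proof}
Fix $p$. By \eqref{eq:T}, we have $T_{ijk}=O(t\sqrt{u_i})$ if $\lambda_j=\lambda_k$, and $T_{ijk}=-c_{ijk}\sqrt{u_iu_j/u_k}+O(t\sqrt{u_i})$ otherwise. Hence $R_t(p)=O(t^2e^{t\kappa(p)})$, and the upper limit is at most $\inf\kappa$.

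Now let $t_\nu\to\infty$ realise the lower limit, and let $p_\nu$ minimise $-R_{t_\nu}$. We may assume that $p_\nu\to p$ and that eigenbases converge. Then $-R_{t_\nu}(p_\nu)\ge e^{t_\nu(\kappa(p)-o(1))}$. Indeed, this follows from \eqref{eq:good} if $\kappa(p)=-\lambda_1(p)$. Otherwise it follows from Lemma \ref{lem:W}(1) and \eqref{eq:Tlimit}, which holds for any $i<j<k$ with $\lambda_j(p)<\lambda_k(p)$. So the lower limit is at least $\kappa(p)\ge-\lambda_1(p)>0$.
\end{proof}

\begin{prop}\label{prop:maximal}
The directions $h\notin\Yod$ which satisfy $R(\gamma_h(t))\le0$ on $M$ for all large $t$ form a meagre set in the $C^\infty$ topology.
\end{prop}

\begin{proof}
For $T\in\mathbb N$, let $\mathcal Z_T$ be the closed set of directions with $R_t\le0$ for all $t\ge T$. Its boundary is nowhere dense. So is the set of directions with a zero, since $\Sym_0(TM)$ has rank larger than $n$. Let $h$ be an interior point of $\mathcal Z_T$ without zeros. Each jet of $h$ has a neighbourhood on which $R_t\le0$ for $t\ge T$. On a smaller neighbourhood, and for small $\delta>0$, \eqref{eq:theta} gives
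\[
R_t(\zeta)\le R_t(\zeta-\delta g_0)+\delta(t\lambda_1u_1+n)\le\delta(t\lambda_1u_1+n).
\]
Thus $h\in\Yod$.
\end{proof}

\section{Degenerate jets}\label{sec:deg}

In this section we count the conditions in Definition \ref{def:deg}. Let $\m=(m_1,\dots,m_L)$ list the multiplicities of the eigenvalues of $H$, starting with the lowest eigenvalue. The matrices of type $\m$ form a submanifold of $\Sym_0(n)$ of codimension
\[
\sum_a\Big(\tbinom{m_a+1}2-1\Big)=\sum_a\tbinom{m_a}2+n-L ,
\]
see \cite[Lemma 5.7]{BBC}. Eigenvalues and eigenspaces vary smoothly on it. Let $\Sigma_\m$ be the set of degenerate $1$-jets of type $\m$.

\begin{lem}\label{lem:codim}
Each $\Sigma_\m$ is a submanifold of the $1$-jet bundle of codimension at least $\binom n2$.
\end{lem}

\begin{proof}
For fixed $H$ the conditions are linear in $B$. Conditions which belong to different triples $i<j<k$ involve disjoint sets of components of $B$, so they are independent. Their number depends only on $\m$, and hence $\Sigma_\m$ is a vector bundle over the set of endomorphisms of type $\m$.

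If $m_1=1$, there is one condition for each pair $1<j<k$, and there are $n-1$ further independent conditions $B_{1jj}=0$. This already gives $\binom{n-1}2+n-1=\binom n2$.

Let $m=m_1\ge2$, and put $q=\sum_{2\le a<b}m_am_b$. Then (D1) consists of $\binom m2(n-m)+mq$ conditions. Since $\binom n2=\sum_a\binom{m_a}2+m(n-m)+q$, we find
\[
\codim\Sigma_\m-\tbinom n2=n-L+\tfrac12m(m-3)(n-m)+(m-1)q .
\]
This is non-negative if $m\ge3$. If $m=2$, it equals $q-(L-2)$, and $q\ge\binom{L-1}2\ge L-2$.
\end{proof}

\begin{cor}\label{cor:smooth}
If $d<\frac12n(n-3)$, then the everywhere stable families form a $C^2$-open and $C^\infty$-dense set.
\end{cor}

\begin{proof}
We have $\dim X=n+d<\binom n2$. By Thom's jet transversality theorem \cite[Chapter II, Theorem 4.9]{GG}, the $1$-jets of a $C^\infty$-dense set of families miss all the $\Sigma_\m$. Now apply Proposition \ref{prop:stable}(a).
\end{proof}

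\section{An obstruction of first order}\label{sec:obs}

We now show that Corollary \ref{cor:smooth} is sharp, even for $C^1$-approximation. The example is built on $\Sigma_{(2,n-2)}$, which has codimension exactly $\binom n2$.

\begin{prop}\label{prop:obs}
If $d\ge\frac12n(n-3)$, then there is a non-empty $C^1$-open set of families for which $\max_XR_t\to+\infty$.
\end{prop}

\begin{proof}
Since $\dim\Sym_0(n-2)=\frac12n(n-3)$, we may identify a neighbourhood of $0$ in $\Sym_0(n-2)$, with variable $s$, with a submanifold of $P$. Choose normal coordinates $z=(z_1,z_2,z')$ on $M$, where $z'=(z_3,\dots,z_n)$. Choose an orthonormal frame $\bar e$ with $\bar e_i=\partial_i$ and $\nabla\bar e_i=0$ at $z=0$. For a large constant $K$, let $H$ be a family whose matrix near $(z,s)=0$ is
\[
\begin{pmatrix}(2-n)I_2&0\\0&2I_{n-2}\end{pmatrix}+
\begin{pmatrix}-3z_2&z_1&0\\ z_1&3z_2&Kz_1z'^{T}\\0&Kz_1z'&s\end{pmatrix}.
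\]
At the origin the non-zero components of $B$ are $B_{112}=B_{121}=1$ and $B_{222}=-B_{211}=3$. There we have $Q_y(B)=F-9G-9e^{-y}$, and we fix $y$ so large that this is positive.

For an endomorphism close to $H(0)$, let $E$ be the plane belonging to its two lowest eigenvalues. Project $\bar e_1,\bar e_2$ to $E$ and $\bar e_3,\dots,\bar e_n$ to $E^\perp$, and orthonormalise. The resulting basis $v$ depends smoothly on the endomorphism and brings it into the form
\[
\diag(\bar\lambda I_2+Z,\ \bar\lambda'I_{n-2}+Z'),\qquad \tr Z=\tr Z'=0 .
\]
Taking the components of $B$ in the basis $v$, we obtain a smooth function of the $1$-jet,
\[
\Xi=\big(Z,\ Z',\ (B_{12k}-B_{21k})_{k\ge3}\big)\in\RR^{\binom n2}.
\]
For our family, $v=\bar e+O(|z|^2)$. Hence, to first order in $(z,s)$,
\[
Z=\begin{pmatrix}-3z_2&z_1\\z_1&3z_2\end{pmatrix},\qquad Z'=s,\qquad B_{12k}-B_{21k}=Kz_k+l_k(z).
\]
The linear forms $l_k$ come from $\nabla\bar e$ and do not depend on $K$. So for large $K$, the map $\Xi$ takes a small neighbourhood $D$ of $(z,s)=0$ diffeomorphically onto a closed ball of some radius $\rho$ about $0$. We choose $D$ so small that on $D$ we have $\lambda_3-\lambda_2>1$ and
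\begin{equation}\label{eq:eta}
Q_y(B)-\tfrac12\sum_{i\le2<j<k}B_{ijk}^2>\eta
\end{equation}
for a constant $\eta>0$.

Let $\tilde H$ be any family which is so $C^1$-close to $H$ that these two inequalities persist and its map $\tilde\Xi$ satisfies $|\tilde\Xi-\Xi|<\rho/2$ on $D$. From now on all quantities refer to $\tilde H$. Put $a=\bar\lambda'-\bar\lambda$ and
\[
\Xi_t=\Big(Z-\tfrac{y}{2t}\diag(-1,1),\ Z',\ \Big(B_{12k}-\tfrac{\phi(a+y/(2t))}{\phi(a-y/(2t))}B_{21k}\Big)_{k\ge3}\Big).
\]
Then $\Xi_t\to\tilde\Xi$ uniformly on $D$. By Brouwer's theorem, $\Xi_t$ has a zero $x_t\in D$ for every large $t$.

At $x_t$ the basis $v$ is an eigenbasis, $t(\lambda_2-\lambda_1)=y$, and $\lambda_3=\dots=\lambda_n$. The first two terms of $T_{12k}$ in \eqref{eq:T} cancel, so $T_{12k}=O(t\sqrt{u_3})$. Also $T_{ijk}=O(t\sqrt{u_3})$ for $i\ge3$, while $T_{ijk}=\sqrt{u_i}\,(tB_{ijk}+O(1))$ for $i\le2<j$. Lemma \ref{lem:W}(3) and \eqref{eq:eta} now give
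\[
R_t(x_t)\ge t^2u_1\big(\eta-o(1)\big)\longrightarrow+\infty.\qedhere
\]
\end{proof}

\section{Perturbation by almost convex factors}\label{sec:pert}

The goal of this section is to show that $C^1$-small perturbations suffice wherever $\lambda_1$ is simple, regardless of the number of parameters.

Let $e$ be a vector field and $\sigma$ a function, both smooth on an open set $V\subset X$. We say that $\sigma$ has \emph{finite order along $e$} on a compact set $K\subset V$ if at each point of $K$ at least one of $\sigma,e\sigma,e^2\sigma,\dots$ is non-zero. By compactness, finitely many derivatives suffice. The condition is therefore preserved by $C^\infty$-small changes of $e$ and $\sigma$.

\begin{lem}\label{lem:convex}
Suppose that $\sigma$ has finite order along $e$ on $K$, and let $\epsilon>0$. Then there are a smooth function $w\ge0$ and a smooth field $\Theta\ge0$ of symmetric bilinear forms, both compactly supported in $V$, such that
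\[
\|w\|_{C^1}+\|\nabla^2w-\Theta\|_{C^0}\le\epsilon,\qquad\Theta(e,e)\ge1/\epsilon\ \text{ on }K\cap\{\sigma=0\}.
\]
\end{lem}

\begin{proof}
Let $\sigma_l=e^l\sigma$. Choose $N\geq1$ and $\delta_N\in(0,1)$ with $\max_{0\le l\le N}|\sigma_l|>\delta_N$ on $K$. For $\eta\in(0,1)$, define $\delta_l=\eta^2\delta_{l+1}^2$ for $l=N-1,\dots,0$. Let $\chi\ge0$ be compactly supported in $V$ and equal to $1$ on $K$, and set
\[
w=\eta\chi\sum_{l<N}\sqrt{\delta_l^2+\sigma_l^2},\qquad
\Theta=\eta\chi\sum_{l<N}\frac{\delta_l^2\,d\sigma_l\otimes d\sigma_l}{(\delta_l^2+\sigma_l^2)^{3/2}} .
\]
Then $\|w\|_{C^1}+\|\nabla^2w-\Theta\|_{C^0}\le C\eta$, with $C$ independent of $\eta$. At a zero of $\sigma$ in $K$, let $l+1$ be the least index with $|\sigma_{l+1}|>\delta_{l+1}$. Then $0\le l<N$ and $|\sigma_l|\le\delta_l$, so
\[
\Theta(e,e)\ge\frac{\eta\,\delta_{l+1}^2}{2^{3/2}\delta_l}\ge\frac1{3\eta}.
\]
It remains to take $\eta$ small.
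\end{proof}

Finite order will be arranged in \emph{flow boxes}, that is, closed coordinate cubes in $X$ on which $e=\partial_1$. Call a polynomial $\pi$, possibly vector-valued, \emph{admissible} if $\partial_1^N\pi$ is a non-zero constant for some $N\ge1$. Admissible polynomials are $C^\infty$-dense on a cube: approximate by a polynomial, and add a small multiple of a high power of the first coordinate.

\begin{prop}\label{prop:extend}
Let $H$ be a family and let $A=\{\lambda_1=\lambda_2\}\subset X$. Suppose that $H$ is stable at every point of $V\setminus A$, for some open set $V\supset A$. Then $H$ is a $C^1$-limit of families which coincide with $H$ near $A$ and are stable at every point of $X\setminus A$.
\end{prop}

\begin{proof}
Choose compact sets $K_1,K_2\subset X\setminus A$ with $X\setminus V\subset\Int K_1$ and $K_1\subset\Int K_2$. All changes will be supported in $\Int K_2$, so we only have to achieve stability on $K_2$. Note that $H$ is already stable on the compact set $K_3=K_2\setminus\Int K_1$.

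On $X\setminus A$ we write
\[
H=\lambda_1\big(e_1\otimes e_1-\tfrac1{n-1}I_{e_1^\perp}+S\big),\qquad S\in\Sym_0(e_1^\perp),
\]
and we consider the function
\[
\sigma=e_1\big(|H|^2/\lambda_1^2\big)=e_1|S|^2,
\]
which is defined up to sign. It does not change when $H$ is multiplied by a positive function. It vanishes wherever the jet of $H$ is degenerate, because $e_1\lambda_1=B_{111}$ and $e_1|H|^2=2\sum_j\lambda_jB_{1jj}$.

Cover $K_1$ by finitely many compact sets $C_a$, each in the interior of a flow box for $e_1$ inside $\Int K_2$. On such a box, express $S$ in an orthonormal frame of $e_1^\perp$; it takes values in $\Sym_0(n-1)\neq0$. Using a cutoff function, we make a $C^\infty$-small change after which $S$ is an admissible polynomial near $C_a$. We keep $e_1$ and $\lambda_1$ fixed. Then $\partial_1^{2N}|S|^2$ is a non-zero constant near $C_a$, so $\sigma$ has finite order along $e_1$ on $C_a$. We treat the sets $C_a$ in turn, each time with a change small enough to preserve both stability on $K_3$ and finite order on the previous sets.

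Now apply Lemma \ref{lem:convex} to each $C_a$, and let $w$ and $\Theta$ be the sums of the resulting functions and forms. The family $\tilde H=(1+w)H$ tends to $H$ in $C^1$ as $\epsilon\to0$. Its $2$-jet has the form $\zeta'+\Theta/(1+w)$, where $\zeta'$ is $O(\epsilon)$-close to the $2$-jet of $H$. For small $\epsilon$, Lemma \ref{lem:mono} therefore shows that $\tilde H$ is stable on $K_3$. At the points of $K_1$ with $\sigma\ne0$, the jet of $\tilde H$ is not degenerate. At the points of $K_1$ with $\sigma=0$, we have
\[
e_1e_1\big((1+w)\lambda_1\big)=e_1e_1\lambda_1+\lambda_1\Theta(e_1,e_1)+O(\epsilon)<0
\]
for small $\epsilon$. So $\tilde H$ is stable on $K_1$ by Proposition \ref{prop:stable}(a) and (b).
\end{proof}

\section{Locally diagonal families}\label{sec:diag}

We call a family \emph{locally diagonal} if every point of $X$ has a neighbourhood with a smooth \emph{eigenframe}, that is, a smooth field of eigenbases. The ordered eigenvalues of such a family are smooth. We prove Theorem \ref{thmC} by first passing to this class. This is the only step of its proof which is not $C^1$-small.

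\begin{lem}\label{lem:snap}
Locally diagonal families are $C^r$-dense for every $r<1$.
\end{lem}

\begin{proof}
The gaps $\Delta_i=\lambda_{i+1}-\lambda_i$ of a family $H$ are Lipschitz functions on $X$. On $\{\Delta_i>0\}$, let $\Pi_i$ be the trace-free part of the orthogonal projection onto the span of $e_{i+1},\dots,e_n$. It is smooth, and its first derivatives in all directions of $X$ are bounded by $C/\Delta_i$. We have $H=\sum_i\Delta_i\Pi_i$.

By mollifying $\max\{\Delta_i-2\epsilon,0\}$ we obtain smooth functions $a_i\ge0$, supported in $\{\Delta_i\ge\epsilon\}$, with $\Delta_i-3\epsilon\le a_i\le\Delta_i$ and with Lipschitz constants independent of $\epsilon$. The smooth families $H_\epsilon=\sum_ia_i\Pi_i$ are bounded in $C^1$ and converge to $H$ in $C^0$. By interpolation they converge in $C^r$.

Near a point $x$, only the indices with $\Delta_i(x)>0$ contribute to $H_\epsilon$. The corresponding subspaces form a smooth flag near $x$, and any smooth orthonormal frame adapted to this flag is an eigenframe for $H_\epsilon$.
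\end{proof}

The next estimate follows from \cite[Corollary 3.1]{BBC}. We include the short computation.

\begin{lem}\label{lem:diag}
On a compact subset of the domain of a smooth eigenframe,
\[
R_t\le\sum_iu_i\,(t\,e_ie_i\lambda_i+C),
\]
where $C$ depends on the frame but not on the eigenvalues.
\end{lem}

\begin{proof}
The frame $\hat e_i=\sqrt{u_i}\,e_i$ is orthonormal for $g=\gamma_h(t)$. Put $\hat c_{ijk}=g([\hat e_i,\hat e_j],\hat e_k)$ and $\tau_i=\sum_j\hat c_{ijj}=-\operatorname{div}_\mu\hat e_i$. The Koszul formula gives
\[
R_t=\sum_i(2\hat e_i\tau_i-\tau_i^2)-\sum_{i,j,k}\big(\tfrac14\hat c_{ijk}^2+\tfrac12\hat c_{ijk}\hat c_{ikj}\big).
\]
For distinct indices, $\hat c_{ijk}\hat c_{ikj}$ is $u_i$ times its value at $t=0$. For all other indices this product is non-negative. With $\tau_i^0=-\operatorname{div}_\mu e_i$ we have $\tau_i=\sqrt{u_i}\,(\tau_i^0+\frac t2e_i\lambda_i)$, and so
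\[
2\hat e_i\tau_i=u_i\big(t\,e_ie_i\lambda_i+2e_i\tau_i^0+\tfrac12(\tau_i^0)^2-\tfrac12(\tau_i^0+t\,e_i\lambda_i)^2\big).
\]
Dropping the non-positive terms proves the lemma.
\end{proof}

We will also use the following observation. Let $e$ be an orthonormal frame, and rotate it by a variable angle $\vartheta$ in the $(e_2,e_n)$-plane. Then the function $\sigma=g_0([e_1,e_2],e_n)$ is replaced by
\begin{equation}\label{eq:rot}
e_1\vartheta+\Psi(x,\vartheta),
\end{equation}
where $\Psi$ is a smooth function determined by $e$, with $\Psi(x,0)=\sigma(x)$.

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{lem:snap} we may assume that $H$ is locally diagonal and nowhere zero. Then $\lambda_2<\lambda_n$ on $A=\{\lambda_1=\lambda_2\}$. Choose finitely many open sets $V_a$ on which $\lambda_2<\lambda_n$ and on which there is a smooth eigenframe $e^a$, together with compact sets $C_a$ whose interiors cover $A$. We require each $C_a$ to lie in the interior of a flow box for $e_1^a$ inside $V_a$. Such a box still exists after a $C^\infty$-small change of $e_1^a$. Let $\sigma_a=g_0([e^a_1,e^a_2],e^a_n)$.

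We first arrange that $\sigma_a$ has finite order along $e_1^a$ on $C_a$. On the flow box, take an admissible polynomial $\pi$ which is $C^\infty$-close to $\sigma_a$, and solve
\[
\partial_1\vartheta=\pi-\Psi(x,\vartheta),
\]
with $\vartheta=0$ on a level set of the first coordinate. With $\sigma_a$ in place of $\pi$ the solution is zero. Hence $\vartheta$ exists on the whole box and is $C^\infty$-small. Cut it off outside a neighbourhood of $C_a$, and let $\mathcal R$ be the field of rotations by $\vartheta$ in the $(e_2^a,e_n^a)$-plane, extended by the identity to $X$. Replace $H$ by $\mathcal RH\mathcal R^{-1}$ and every frame $e^b$ by $\mathcal Re^b$. The eigenvalues do not change, and by \eqref{eq:rot} we now have $\sigma_a=\pi$ near $C_a$. Since finite order is an open condition, we can treat the sets $C_a$ one after another.

Next, apply Lemma \ref{lem:convex} to each triple $(\sigma_a,e_1^a,C_a)$. Let $w$ and $\Theta$ be the sums of the results, and put $\tilde H=(1+w)H$. This family has the same set $A$, the same eigenframes and the same functions $\sigma_a$ as $H$. Its eigenvalues $\tilde\lambda_i=(1+w)\lambda_i$ satisfy
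\begin{equation}\label{eq:second}
e_i^ae_i^a\tilde\lambda_i\le C+\lambda_i\Theta(e_i^a,e_i^a)\quad\text{on }C_a,
\end{equation}
with $C$ independent of $\epsilon\le1$.

Let $x\in\Int C_a$. If $\sigma_a(x)\ne0$, then (D1) fails by \eqref{eq:bracket}, and $\tilde H$ is stable at $x$. If $\sigma_a(x)=0$, then $\Theta(e_1^a,e_1^a)\ge1/(2\epsilon)$ near $x$. We insert \eqref{eq:second} into Lemma \ref{lem:diag}, and use that $\tilde u_i=e^{-t\tilde\lambda_i}$ satisfies $\tilde u_i\le\tilde u_1$ and $t\lambda_i\tilde u_i\le1$. For $t\ge1$, the scalar curvature belonging to $\tilde H$ then satisfies
\[
R_t\le t\tilde u_1\Big(C'+\frac{\lambda_1}{2\epsilon}\Big)+\tr\Theta\quad\text{near }x,
\]
where $C'$ is independent of $\epsilon$ and $x$. As $\max_X\lambda_1<0$, for all small $\epsilon$ the estimate \eqref{eq:good} holds near every such point $x$. If moreover $x\notin A$, then $\tilde H$ is stable at $x$ by \eqref{eq:second} and Proposition \ref{prop:stable}(b).

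Thus $\tilde H$ satisfies \eqref{eq:good} near every point of $A$, and it is stable on $V\setminus A$ for $V=\bigcup_a\Int C_a$. Proposition \ref{prop:extend} approximates it in $C^1$ by nowhere vanishing families which satisfy \eqref{eq:good} near every point of $X$. These families are negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $r\ge1$, combine Corollary \ref{cor:smooth} and Proposition \ref{prop:obs}.

Let $r<1$. The inequality $d<\frac12(n+1)(n-2)$ says that $\dim X$ is smaller than the rank $\frac12n(n+1)-1$ of $\Sym_0(TM)$. If it holds, then nowhere vanishing families are dense, and Theorem \ref{thmC} applies. If it fails, there is a family with a transverse zero, and every $C^0$-close family has a zero by Brouwer's theorem. At a zero all $u_i$ equal $1$, so $R_t=O(t^2)$ by Proposition \ref{prop:formula}. Hence none of these families is negative.
\end{proof}

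\section{Three-manifolds}\label{sec:three}

The directions produced in Section \ref{sec:diag} need not be stable where $\lambda_1=\lambda_2$. To obtain a set which is open as well as dense in dimension three, we use the local model in Proposition \ref{prop:stable}(c).

\begin{prop}\label{prop:three}
If $n=3$, then $\Yod$ is $C^r$-dense for every $r<1$.
\end{prop}

\begin{proof}
It is enough to approximate a direction $H$ which is nowhere zero and whose $1$-jet is transverse to $\Sigma_{(2,1)}$. Near a point of $A=\{\lambda_1=\lambda_2\}$, let $E$ be the plane field belonging to the two lowest eigenvalues. As in Section \ref{sec:obs}, choose an orthonormal frame $v$ with $v_1,v_2\in E$ which depends smoothly on the endomorphism. Write
\[
H=\diag(\bar\lambda I_2+Z,\,-2\bar\lambda),\qquad Z\in\Sym_0(2),\qquad\sigma=g_0([v_1,v_2],v_3).
\]
Locally $A=\{Z=0\}$, and on $A$ we have $\sigma=c_{123}$ by \eqref{eq:bracket}. As functions of the $1$-jet, $Z$ and $\sigma$ have independent differentials and cut out $\Sigma_{(2,1)}$. So the points of $A$ with degenerate jet are the zeros of $\Xi=(Z,\sigma)$, and by transversality $d\Xi$ is invertible at each of them. In particular there are only finitely many. We modify $H$ in disjoint neighbourhoods of these points.

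Let $p$ be one of them. We may assume that $d\sigma_p|_E\ne0$. Indeed, take a function $z$ with $z(p)=0$ and $v_1z(p)=1$, and rotate both $v$ and $H$ in the $(v_2,v_3)$-plane by the angle $\delta z^2$, cut off away from $p$. By \eqref{eq:rot}, this keeps $\Xi(p)=0$ and adds $2\delta$ to $v_1\sigma(p)$. For small $\delta$ the zeros of $\Xi$ remain regular and no new ones appear.

Define $\Lambda:E_p\to\Sym_0(2)$ by
\[
\Lambda(v_1)=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\Lambda(v_2)=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}.
\]
This map is injective, and as a $3$-tensor on $E_p$ it is totally symmetric and trace-free. The plane $\ker d\sigma_p$ meets $E_p$ in a line. We can therefore extend $\Lambda$ linearly to $T_pM$ in such a way that its restriction to $\ker d\sigma_p$ is an isomorphism with the same orientation as the restriction of $dZ_p$. Then
\[
\Lambda=\Phi_0\circ dZ_p+b\,d\sigma_p
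\]
for some $\Phi_0\in\mathrm{GL}^+(\Sym_0(2))$ and $b\in\Sym_0(2)$.

Choose a smooth path $\Phi(\tau)$ in this connected group and a smooth function $\chi(\tau)$, with $(\Phi,\chi)=(\Phi_0,1)$ for $\tau\le\frac12$ and $(\Phi,\chi)=(I,0)$ for $\tau\ge1$. Near $p$, set $\tau=|\Xi|/\epsilon$. Keeping the frame $v$, we define $H_\epsilon$ by
\[
Z_\epsilon=\Phi(\tau)Z+\chi(\tau)\,\sigma\,b,\qquad\bar\lambda_\epsilon=\bar\lambda-\chi(\tau)\big(\bar\lambda-\bar\lambda(p)\big).
\]
The map $\Xi$ is a coordinate system centred at $p$. Hence $H_\epsilon-H$ is supported in $\{|\Xi|\le\epsilon\}$, has size $O(\epsilon)$, and has bounded first derivatives. It follows that $H_\epsilon\to H$ in $C^r$.

For small $\epsilon$, the plane field $E$ and the function $\sigma$ are unchanged. Near $p$, the map $(Z_\epsilon,\sigma)$ vanishes only at $p$, because $\Phi(\tau)$ is invertible. At $p$ we have $d\bar\lambda_\epsilon=0$ and $dZ_\epsilon=\Lambda$. Since $H_\epsilon(p)$ is scalar on $E_p$, the connection terms cancel, and the restriction of $B$ to $E_p$ is $\Lambda$.

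By Proposition \ref{prop:stable}(a) and (c), the direction $H_\epsilon$ is now stable at every point where its lowest eigenvalue is not simple. It is then stable on a neighbourhood of these points, and Proposition \ref{prop:extend} approximates it in $C^1$ by elements of $\Yod$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The set $\Yod$ of Definition \ref{def:stable} is $C^2$-open, and scalar curvature tends to $-\infty$ uniformly and exponentially fast in each of its directions. It is $C^\infty$-dense for $n\ge4$ by Corollary \ref{cor:smooth} with $d=0$. For $n=3$ it is $C^r$-dense for all $r<1$ by Proposition \ref{prop:three}. The last assertion is Proposition \ref{prop:obs} with $n=3$ and $d=0$.
\end{proof}

\end{document}
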